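# Learning From Strategic Arms: The Cost of Exact Truthfulness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a strategic linear contextual bandit, each arm privately observes its context and may misreport it in order to be pulled more often. Kleine Buening, Saha, Dimitrakakis and Xu (2024) conjectured that, with an unknown parameter and noisy rewards, no algorithm has sublinear regret while making truthful reporting an exact equilibrium. We prove the conjecture for two or more arms in dimension at least four. Regret is linear even if the noise is Gaussian with known variance, the optimality gap is constant, and an arm can only tell a single lie that leaves its value unchanged. Sublinear regret becomes possible, against unrestricted misreports, if the parameter is known, if rewards are noiseless, or if truthfulness is only approximate.

**JEL:** C73, D82, D83

## 1 Introduction

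### 1.1 Motivation

Consider a platform that recommends one of several sellers to each arriving customer. Every seller describes how her product fits the customer. The platform picks a seller and later observes a noisy measure of satisfaction, from which it learns which product features matter. Sellers want to be recommended whether or not they are the best match. No money changes hands, so the platform's only instrument is the allocation of future recommendations.

Kleine Buening et al. (2024) model this interaction as a *strategic linear contextual bandit*. They design a learning algorithm under which truthful reporting is an approximate equilibrium. They obtain an exact equilibrium only when the platform knows the reward parameter and observes rewards without noise, and they conjecture that exact truthfulness is otherwise incompatible with sublinear regret. Their appendix states the conjecture for an unknown parameter *and* noisy rewards. Their main text also extends it to either obstacle alone. We prove the first statement and show that, with Gaussian noise, the extension is false.

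We start with a benchmark in which the parameter is known. Noise alone is then no obstacle. The platform can use random audits to set each seller's total number of recommendations, and let the reports determine when she receives them. This is exactly truthful and has regret $O(T^{7/8})$ over $T$ rounds (Proposition 1).

Our main result is that every exactly truthful mechanism has linear regret once the parameter is unknown as well (Theorem 1). The proof shows that exact truthfulness turns each seller's number of recommendations into a quota that her own reports cannot affect. Low regret requires these quotas to reflect how the qualities of different sellers are correlated. But the platform observes only one reward per round. We construct a distribution of reports and rewards that represents negative correlation for one seller's quota and positive correlation for the other's. The two quotas then add up to more recommendations than there are customers.

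The table summarizes the regret attainable under exact truthfulness with $K$ arms in dimension $d$.

| | Noiseless rewards | Gaussian noise |
|---|---|---|
| Known parameter | $O(K)$ (Kleine Buening et al., 2024) | between $T^{3/4}$ and $T^{7/8}$ (Propositions 1 and 2) |
| Unknown parameter | $O(K^2d)$ (Proposition 3) | $\Theta(T)$ for $d\ge4$ (Theorem 1) |

In the last cell, approximate truthfulness remains compatible with regret $O(T^{7/8})$ (Theorem 2). The linear loss is therefore the cost of exactness.

### 1.2 Related Work

The closest paper is Kleine Buening et al. (2024). Their mechanism makes truthfulness an $\tilde O(d\sqrt{KT})$-equilibrium and has regret $\tilde O(dK^2\sqrt{KT})$ in every equilibrium. These guarantees assume a constant gap and restrict under-reporting. They also observe that, without strong assumptions on the noise, an arm that under-reports can pool good and bad rounds undetectably. Proposition 2 is a quantitative Gaussian version of that example. Pooling does not yield Theorem 1, where the noise law is known and no arm ever under-reports. Verma et al. (2025) obtain approximate truthfulness against over-reporting through a leave-one-out test, and Li and Zhong (2026) study best-arm identification with misreported features. Neither resolves the conjecture.

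Bandits with strategic arms were introduced by Braverman et al. (2019), whose arms withhold rewards. In bandit auctions with payments, deterministic truthful mechanisms have regret of order $T^{2/3}$ (Devanur and Kakade, 2009; Babaioff et al., 2014). Jehiel et al. (2006) derive an impossibility for ex post implementation from the indifferences that multidimensional signals create. Our argument also starts from indifference, but the contradiction comes from noisy learning.

Fixing the frequency of each decision is a well-known substitute for payments (Jackson and Sonnenschein, 2007; Frankel, 2014). Bergemann, Gan and Li (2023) prove it optimal against a persuader with an unknown state-independent bias, because any dependence of the frequencies on her choice can be exploited. We use this device in Proposition 1, and the step from incentives to fixed frequencies reappears in Lemma 2. Our construction also uses artificial currency (Gorokh et al., 2021) and the conversion of scores into binary lotteries (Roth and Malouf, 1979; Witkowski et al., 2023).

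## 2 Model

### 2.1 Learning Environment

A learner (he) faces $K\ge2$ arms (she) for $T$ rounds. An *instance* consists of a parameter $\theta$ and contexts $x_{t,i}$, all in the unit ball of $\mathbb R^d$ and fixed in advance. The *value* of arm $i$ in round $t$ is $\mu_{t,i}=\langle\theta,x_{t,i}\rangle$. An instance has *gap* $\Delta$ if in every round one arm's value exceeds all the others by at least $\Delta$.

The learner commits to a mechanism. Each round $t$ then proceeds as follows.

1. Each arm $i$ observes $x_{t,i}$ and sends a report $y_{t,i}\in\mathbb R^d$.
2. The learner chooses $i_t\in\{0,1,\dots,K\}$. Action $0$ is abstention and has value $\mu_{t,0}=0$.
3. The reward $r_t=\mu_{t,i_t}+\eta_t$ is realized, where the $\eta_t$ are independent $N(0,\sigma^2)$.

The learner knows $K,d,T$ and $\sigma$. Allowing abstention only strengthens our lower bounds. Among our constructions, only Proposition 3 uses it.

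A *history* $h_t$ lists the reports, actions and rewards of the first $t$ rounds. A *mechanism* is a family of measurable action probabilities $p_t(k\mid h_{t-1},y_t)$. This includes mechanisms with private randomness, which reduce to this form by conditioning on the history.

### 2.2 Truthfulness and Regret

Arm $i$ maximizes the expectation of $N_i$, her total number of pulls. As in Kleine Buening et al. (2024), arms know $\theta$ and observe past actions and rewards. Our positive results continue to hold if they also know the whole instance and observe all of the learner's past random draws.

**Definition 1 (Truthfulness).** A mechanism is *$\xi$-truthful* if, in every instance, no arm can increase $\mathbb E N_i$ by more than $\xi$ by deviating from truthful reporting when all other arms are truthful. It is *exactly truthful* if it is $0$-truthful.

The *regret* in an instance is
$$\mathbb E\sum_{t=1}^T\Big(\max_{1\le i\le K}\mu_{t,i}-\mu_{t,i_t}\Big)$$
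under truthful reporting. The regret of a mechanism is the supremum over instances.

Our impossibility result needs only a small class of deviations.

**Definition 2 (Neutral Misreports).** A *neutral misreport* of arm $i$ specifies a round $t$, an event determined by earlier actions and rewards, and a vector $y$ in the unit ball with $\langle\theta,y\rangle=\mu_{t,i}$. The arm reports $y$ in round $t$ if the event occurs and is truthful otherwise.

Neutral misreports satisfy Assumption 1 of Kleine Buening et al. (2024), which forbids understating one's value.

## 3 Selecting Arms With a Known Parameter

Suppose that the learner knows $\theta$. He can turn each report into a *claim* $b_{t,i}$, namely $\langle\theta,y_{t,i}\rangle$ clipped to $[-1,1]$. Set
$$\varepsilon=T^{-1/8},\qquad \ell=\lceil\varepsilon T\rceil,\qquad \gamma=e^{\sigma^2/2},\qquad L=\frac{20K\gamma}{\varepsilon^2},\qquad \phi_i(b)=\frac{e^{b_i/\varepsilon}}{\sum_j e^{b_j/\varepsilon}}.$$

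The learner would like to give arm $i$ the share $\phi_i(\mu_t)$ of round $t$. To estimate this share, he pulls a uniformly random arm $j$, observes $r$, and computes the score
$$S_i=\phi_i(b)+K\gamma\,\partial_j\phi_i(b)\sin(r-b_j)+\frac{9K}{\varepsilon^2}\,\chi_{ij}\big(1-\gamma\cos(r-b_j)\big),$$
where $\chi_{ii}=-1$ and $\chi_{ij}=1$ for $j\ne i$. Since $|\partial_j\phi_i|\le1/\varepsilon$, we have $|S_i|\le L$. Let $\bar S_i$ denote the expectation of $S_i$ over $j$ and $r$.

**Lemma 1 (Competitive Scores).** *For all claims $b$ and values $\mu$ in $[-1,1]^K$, with $u=\mu-b$,*
$$-\frac{8}{\varepsilon^2}u_i^2\ \le\ \bar S_i-\phi_i(\mu)\ \le\ \frac8{\varepsilon^2}\sum_{j\ne i}u_j^2 .$$

Thus an arm that lies alone weakly lowers her own expected score and weakly raises everyone else's.

**Definition 3 (Ticket Mechanism).** Each arm starts with $\ell$ tickets. There are $\lfloor T/\ell\rfloor-K$ blocks of $\ell$ rounds each. (If this number is not positive, always pull arm 1.)

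1. After the reports, each round of a block is an *audit* with probability $\varepsilon$. In an audit, draw $i$ and $j$ independently and uniformly and pull $j$. Credit arm $i$ with a token in $\{-1,1\}$ whose mean is $S_i/L$.
2. In any other round, draw a *candidate* from $\phi(b_t)$ and pull her if she holds a ticket. If she does not, pull the arm $k$ with the largest $W_k$, where $W_k$ is the number of her tickets plus the number of her earlier candidacies in this block. The pulled arm surrenders a ticket.
3. At the end of a block, let $\hat p_i$ be $KL/(\varepsilon\ell)$ times the sum of arm $i$'s tokens in the block. Give each surrendered ticket independently to arm $i$ with probability
$$w_i(\hat p)=\frac{\hat p_i^++1/\ell}{\sum_j(\hat p_j^++1/\ell)}.$$
4. After the last block, redeem each of the $K\ell$ tickets for one pull. Any remaining rounds go to arm 1.

Every ticket is eventually converted into a pull. The tokens therefore determine an arm's expected total, and the candidate draws affect only its timing.

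**Proposition 1 (Exact Truthfulness With a Known Parameter).** *If $\theta$ is known, the ticket mechanism is well defined, exactly truthful, and has regret $O(e^{\sigma^2/2}K^{5/2}T^{7/8})$.*

The usual rate $\sqrt T$ is out of reach, even under approximate truthfulness.

**Proposition 2 (Cost of Pooling).** *Let $0<\sigma\le1$. Even if $\theta$ is known, every $(T/8)$-truthful mechanism has regret at least $\sigma T^{3/4}/32$.*

The proofs of these three results are in the Appendix.

## 4 Exact Truthfulness With an Unknown Parameter

**Theorem 1 (Linear Regret).** *Let $K\ge2$, $d\ge4$, $T\ge1$, $\sigma>0$ and $0<\Delta\le\min\{\sigma/2,1/10\}$. Suppose that no neutral misreport is profitable, against truthful opponents, in any instance with gap $\Delta/2$. Then the mechanism has regret at least $\Delta T/5$ in some instance with gap $\Delta$.*

*In particular, every exactly truthful mechanism has regret at least $\min\{\sigma/10,\,1/50\}\cdot T$.*

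Section 4.1 introduces the instances. Section 4.2 shows that an arm's continuation payoff is nearly independent of her current report, even if current rewards do not follow the linear model. Section 4.3 derives the regret bound.

### 4.1 Instances and Continuation Payoffs

Let $e_1,\dots,e_4$ be coordinate vectors, and let $g_z$ be the density of $N(z,\sigma^2)$. For a sign $a=\pm1$, put
$$m_1(a)=(2+a)\Delta,\qquad m_2(a)=(3+a)\Delta.$$
Fix $\rho\in(0,1/2]$, to be chosen later. For a pair of signs $s=(s_1,s_2)$, define the profile $x_t(s)$ by
$$x_{t,1}=2m_1(s_1)e_1+\rho^te_2,\qquad x_{t,2}=2m_2(s_2)e_1+\rho^te_3,\qquad x_{t,k}=0\quad(k\ge3).$$
These vectors lie in the unit ball.

Under the parameter $\theta^\circ=e_1/2$, arm 1 has value $\Delta$ or $3\Delta$ and arm 2 has value $2\Delta$ or $4\Delta$. Every sequence of sign pairs thus gives an instance with gap $\Delta$. Arm 1 is best when $s=(1,-1)$, and arm 2 is best otherwise.

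For $i\in\{1,2\}$, let $x^i_t(s)$ be the profile $x_t(s)$ with arm $i$'s entry replaced by $e_4$. It does not depend on $s_i$.

Consider the histories in which the report profile of each round $u$ has the form $x_u(s)$ for some $s$. Let $\lambda$ be counting measure on their signs and actions times Lebesgue measure on their rewards, weighted by the product of the mechanism's action probabilities. "Almost every" refers to $\lambda$. Gaussian densities are positive, so for any parameter and any fixed signs, the law of the truthful history has the same null sets as the restriction of $\lambda$ to those signs.

Fix a round $t$ and a history $h$ of length $t-1$. Let $y$ be a report profile, $F=(F_1,F_2)$ a pair of densities, $\mathbf s$ a sequence of sign pairs for the rounds after $t$, and $\theta\in\mathbb R^d$. Define
$$Q_i(h,y,F;\mathbf s,\theta)$$
as the expected number of pulls of arm $i$ in rounds $t,\dots,T$ of the following process, started at $h$.

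- In round $t$ the reports are $y$. The reward has density $F_k$ if $k\in\{1,2\}$ is pulled, and density $g_0$ otherwise.
- In later rounds the contexts are given by $\mathbf s$, the reports are truthful, and the parameter is $\theta$.

Only one reward is observed in round $t$. Conditioning on the action therefore gives
$$Q_i=A_0+\int A_1(r)F_1(r)\,dr+\int A_2(r)F_2(r)\,dr,\tag{1}$$
where $A_0,A_1,A_2$ take values in $[0,T]$ and do not depend on $F$. We use (1) to define $Q_i$ for all integrable $F_1,F_2$.

### 4.2 Indifference

For $\alpha\in\mathbb R^2$, write $\theta_\alpha=\theta^\circ+\alpha_1e_2+\alpha_2e_3$.

**Lemma 2 (Exact Indifference).** *Under the hypothesis of Theorem 1, the following holds for every $t$ and almost every $h$. For all $i\in\{1,2\}$, all $s$ and $\mathbf s$, and all $\alpha\in\mathbb R^2$,*
$$Q_i\big(h,x_t(s),(g_{z_1},g_{z_2});\mathbf s,\theta_\alpha\big)=Q_i\big(h,x^i_t(s),(g_{z_1},g_{z_2});\mathbf s,\theta_\alpha\big),\tag{2}$$
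*where $z_k=m_k(s_k)+\alpha_k\rho^t$.*

*Proof.* First let $|\alpha_1|,|\alpha_2|\le\Delta/4$, and fix the signs of all rounds. The parameter $\theta=\theta_\alpha+z_ie_4$ lies in the unit ball. Consider two instances with this parameter that differ only in round $t$, where one has the profile $x_t(s)$ and the other has $x^i_t(s)$.

No other context has an $e_4$ component, and $\langle\theta,e_4\rangle=z_i=\langle\theta,x_{t,i}\rangle$. Hence the two instances have the same values in all rounds, and both have gap $\Delta/2$. They induce the same law $P$ of $h$.

Let $E$ be the set of histories at which the right side of (2) exceeds the left side. Arm $i$ can recognize $E$ from past actions and rewards, because the instance fixes the past reports. In the first instance, reporting $e_4$ on $E$ is a neutral misreport. It is profitable unless $P(E)=0$. The reverse misreport in the second instance rules out the opposite inequality. So (2) holds $P$-almost surely.

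Take the union of the exceptional sets over the finitely many choices of $i$ and signs, and over rational $\alpha$ in the square. For almost every $h$, (2) then holds at all these $\alpha$.

Each side of (2) is a finite sum over action sequences. Each term integrates a bounded function, which does not depend on $\alpha$, against a product of Gaussian densities whose means are affine in $\alpha$. Both sides are therefore real analytic on $\mathbb R^2$. They agree on a dense subset of a square, so they agree everywhere. ∎

Lemma 2 applies to parameters far outside the unit ball, and this is why the contexts carry the small terms $\rho^t$. A choice of $\alpha$ of order $\rho^{-t}$ moves the means of round $t$ to any desired point, while moving later means by only $O(\rho)$. Since translates of a Gaussian span a dense subspace of $L^1$, indifference extends approximately to arbitrary reward distributions.

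**Lemma 3 (Indifference Under Arbitrary Rewards).** *Let $\mathcal F$ be a finite set of probability densities and let $\delta>0$. There is $\rho\in(0,1/2]$, depending only on $\mathcal F,\delta,\sigma$ and $T$, with the following property. Under the hypothesis of Theorem 1, for every $t$, almost every $h$, all $i,s,\mathbf s$, and all $F\in\mathcal F^2$,*
$$\big|Q_i(h,x_t(s),F;\mathbf s,\theta^\circ)-Q_i(h,x^i_t(s),F;\mathbf s,\theta^\circ)\big|\le\delta .$$

The proof is in the Appendix.

### 4.3 Incompatible Quotas

Write $f_k^a=g_{m_k(a)}$ for the reward density of arm $k$ under $\theta^\circ$ when her sign is $a$. We now choose reward densities that depend on both signs. Averaging over arm 1's sign will give the rewards of a world in which the signs are always opposite. Averaging over arm 2's sign will give the rewards of a world in which they are always equal.

**Lemma 4 (Gluing).** *If $\Delta\le\sigma/2$, there are pairs of probability densities $G^s=(G_1^s,G_2^s)$ such that*
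$$\frac12\sum_{s_1=\pm1}G^s=\big(f_1^{-s_2},f_2^{s_2}\big),\qquad\frac12\sum_{s_2=\pm1}G^s=\big(f_1^{s_1},f_2^{s_1}\big).\tag{3}$$

*Proof.* The total variation distance $\tau$ between $f_k^1$ and $f_k^{-1}$ is at most $2\Delta/(\sigma\sqrt{2\pi})<1/2$. For $a=\pm1$, define
$$D_k^a=a\Big[(f_k^a-f_k^{-a})^+-\frac{\tau}{1-\tau}\min\{f_k^1,f_k^{-1}\}\Big].$$
The positive part has integral $\tau$ and the minimum has integral $1-\tau$, so $\int D_k^a=0$. Both terms in the bracket lie between $0$ and $f_k^a$, so $|D_k^a|\le f_k^a$. Moreover, $D_k^1+D_k^{-1}=f_k^1-f_k^{-1}$. It follows that
$$G_1^s=f_1^{s_1}-s_2D_1^{s_1},\qquad G_2^s=f_2^{s_2}+s_1D_2^{s_2}$$
are probability densities that satisfy (3). ∎

The idea of the remaining argument is as follows. With opposite signs, low regret requires about $T/2$ pulls for arm 1. With equal signs, it requires about $T$ pulls for arm 2. Since neither arm's payoff depends on her own report, both requirements carry over to a single process with rewards $G^s$. That process has only $T$ pulls to distribute.

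*Proof of Theorem 1.* Apply Lemma 3 with $\delta=1/40$, where $\mathcal F$ consists of all the densities $f_k^a$ and $G_k^s$. Let $R$ be the largest regret among the $4^T$ instances with parameter $\theta^\circ$ and profiles of the form $x_t(s)$.

Consider two truthful processes with parameter $\theta^\circ$ and sign pairs that are independent across rounds. Under $\mathbb P_1$, the pair is uniform on $\{(1,-1),(-1,1)\}$. Under $\mathbb P_2$, it is uniform on $\{(1,1),(-1,-1)\}$. Let $V^i_t(h)$ be the expected number of pulls of arm $i$ in rounds $t,\dots,T$ when the process $\mathbb P_i$ is started at $h$, and put $V^i_{T+1}=0$.

In each round, arm 1 is best with probability $1/2$ under $\mathbb P_1$, and arm 2 is best with probability one under $\mathbb P_2$. Every round in which the best arm is not pulled costs at least $\Delta$. Hence
$$V_1^1\ge\frac T2-\frac R\Delta,\qquad V_1^2\ge T-\frac R\Delta.\tag{4}$$

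Define a third process $\mathbb H$. In each round, draw $s$ uniformly from all four pairs and submit the reports $x_t(s)$ to the mechanism. Draw the reward from $G^s_k$ if $k\in\{1,2\}$ is pulled, and from $g_0$ otherwise. This process need not arise from any instance. Its histories have densities with respect to $\lambda$, so Lemma 3 applies $\mathbb H$-almost surely.

Let $\bar Q_i(h,y,F)$ be the average of $Q_i(h,y,F;\mathbf s,\theta^\circ)$ over future signs $\mathbf s$ drawn from $\mathbb P_i$. The bound of Lemma 3 is preserved by this averaging.

Fix $s_2$, and write $y=x_t^1(s)$, which does not depend on $s_1$. Put $F=(f_1^{-s_2},f_2^{s_2})$. Then
$$\begin{aligned}
\frac12\sum_{s_1}\bar Q_1\big(h,x_t(s),G^s\big)&\ \ge\ \frac12\sum_{s_1}\bar Q_1\big(h,y,G^s\big)-\delta\\
&\ =\ \bar Q_1(h,y,F)-\delta\\
&\ \ge\ \bar Q_1\big(h,x_t(-s_2,s_2),F\big)-2\delta .
\end{aligned}$$
Both inequalities are Lemma 3. The equality follows from (1) and the first identity in (3).

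Now average over $s_2$. The left side becomes the expected value, under $\mathbb H$, of the current pull plus $V^1_{t+1}$. The right side becomes $V^1_t(h)-2\delta$. That is,
$$\mathbb E_{\mathbb H}\big[\mathbf 1\{i_t=1\}+V^1_{t+1}(h_t)\,\big|\,h_{t-1}\big]\ \ge\ V^1_t(h_{t-1})-2\delta .$$
Summing over $t$ gives $\mathbb E_{\mathbb H}N_1\ge V_1^1-2\delta T$.

The same argument for arm 2 fixes $s_1$, uses $y=x_t^2(s)$ and the second identity in (3), and ends at the profile $x_t(s_1,s_1)$. It gives $\mathbb E_{\mathbb H}N_2\ge V_1^2-2\delta T$.

Since $N_1+N_2\le T$, (4) yields
$$T\ \ge\ \frac{3T}2-\frac{2R}\Delta-\frac T{10}.$$
Thus $R\ge\Delta T/5$. ∎

## 5 Noiseless Rewards

The proof of Lemma 2 relies on every history being possible under every parameter. Without noise this fails, and an unknown parameter costs only a constant.

The learner keeps, for each arm, a *ledger* of linearly independent reports together with the rewards they produced. A report is *new* if it lies outside the span of the arm's ledger. Otherwise linear interpolation assigns it a *claim*. When claims or rewards are compared, ties go to the smaller index. All arms start *active*.

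Reserve the last $K(Kd+d+1)$ rounds. (If $T$ is smaller than this, always pull arm 1.) In each earlier round, draw an arm $J_t$ uniformly after the reports are made.

1. Suppose some active arm's report is new. If $J_t$ is such an arm, pull her and extend her ledger. Otherwise abstain. The pulled arm earns a *bonus* if hers is the only new report among active arms and her reward beats all their other claims.
2. Suppose no active arm's report is new. Pull the active arm with the highest claim, if there is one. The pull is *confirmed* if the reward equals the claim. Otherwise she is deactivated.

In the reserved rounds, give each arm $d+1$ pulls, minus her number of ledger entries, minus one if she was deactivated, plus $K$ for each bonus. An arm has at most $d$ entries and at most $d$ bonuses, so this is feasible. Abstain in the unused rounds.

**Proposition 3 (Exact Truthfulness Without Noise).** *If $\sigma=0$, this mechanism is exactly truthful and has regret at most $6K^2d$.*

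*Proof.* If $T<K(Kd+d+1)$, both claims are immediate. Otherwise, by construction,
$$N_k=d+1+\#\{\text{confirmed pulls of }k\}+K\cdot\#\{\text{bonuses of }k\}.$$

Suppose all arms other than $k$ are truthful. Their claims equal their values, so they stay active. Their ledgers depend only on the instance and the draws $J_t$. Let $C_t$ be the event that none of their reports is new in round $t$ and $\mu_{t,k}$ beats all their values. This event is determined by $J_1,\dots,J_{t-1}$, whatever arm $k$ does.

Consider the contribution of round $t$ to the last two terms of $N_k$.

- If $k$ is active and her report is new, the contribution is $K\,\mathbf 1\{J_t=k\}\mathbf 1_{C_t}$, with conditional mean $\mathbf 1_{C_t}$.
- If she is active and her report is not new, it is at most $\mathbf 1_{C_t}$, with equality if she is always truthful.
- If she is inactive, it is zero.

Hence $\mathbb EN_k\le d+1+\sum_t\Pr(C_t)$, with equality under truthful reporting.

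For the regret, each new report enters its ledger with probability $1/K$. The expected number of rounds with a new report is therefore at most $K^2d$. In all other unreserved rounds the best arm is pulled. A round costs at most 2, so the regret is at most $2K^2d+2K(Kd+d+1)\le6K^2d$. ∎

## 6 Approximate Truthfulness

We return to an unknown parameter and noisy rewards. Run the ticket mechanism with estimated claims. For each arm $j$, compute from her earlier audited reports and rewards
$$A_{t,j}=I+\sum yy^\top,\qquad\hat\theta_{t,j}=A_{t,j}^{-1}\sum ry .$$
Let her claim be $\langle\hat\theta_{t,j},y_{t,j}\rangle$, clipped to $[-1,1]$.

**Theorem 2 (Approximate Truthfulness).** *For fixed $K$, $d$ and $\sigma$, this mechanism is $O(T^{7/8})$-truthful and has regret $O(T^{7/8})$.*

The proof is in the Appendix. The theorem needs neither a gap nor any restriction on misreports. By Proposition 2, regret below order $T^{3/4}$ is impossible at this level of generality.

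## 7 Conclusion

With Gaussian rewards in dimension at least four, exact truthfulness and sublinear regret are incompatible precisely when the parameter is unknown and the rewards are noisy. The difficulty comes from asking for features. The ticket mechanism uses only scalar claims, so a platform whose sellers know their values can ask for those values instead. It then obtains exact truthfulness and sublinear regret without knowing the parameter.

Several questions remain. Theorem 1 uses four dimensions, nonstationary contexts, and arms that observe past rewards. We do not know whether these can be dispensed with. Our positive results concern truthful reporting and make no claim about other equilibria. Finally, the optimal exponent with a known parameter lies between $3/4$ and $7/8$, and we have not determined it.

## Appendix: Remaining Proofs

*Proof of Lemma 1.* We have $\gamma\,\mathbb E\sin(r-b_j)=\sin u_j$ and $\gamma\,\mathbb E\cos(r-b_j)=\cos u_j$. Therefore
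$$\bar S_i=\phi_i(b)+\sum_j\partial_j\phi_i(b)\sin u_j+\frac9{\varepsilon^2}\sum_j\chi_{ij}(1-\cos u_j).$$

The second derivative of $\phi_i$ in direction $u$ is $\varepsilon^{-2}\phi_i\,[(u_i-\bar u)^2-v]$, where $\bar u$ and $v$ are the mean and variance of $u$ under the weights $\phi$. Its absolute value is at most $4\|u\|^2/\varepsilon^2$. Also, $|\sin u_j-u_j|\le u_j^2/3$ because $|u_j|\le2$. By Taylor's theorem,
$$\Big|\phi_i(b)+\sum_j\partial_j\phi_i(b)\sin u_j-\phi_i(\mu)\Big|\le\frac{3\|u\|^2}{\varepsilon^2}.$$
Combining this with $u_j^2/3\le1-\cos u_j\le u_j^2/2$, valid for $|u_j|\le2$, gives both bounds. ∎

*Proof of Proposition 1.* If there are no blocks, then $T<(K+1)\ell$ and the result is immediate. Assume otherwise.

**Feasibility.** Throughout each block, $\sum_kW_k=K\ell$. Call a round a *failure* if its candidate $i$ holds no ticket. In a failure $W_i\le\ell-1$, so the arm $k$ with the largest $W_k$ has $W_k\ge\ell+1$. She has had fewer than $\ell$ candidacies in the block and therefore holds a ticket.

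**Truthfulness.** Arm $k$'s total equals a constant, plus her audit pulls, plus the tickets awarded to her. The expected number of audit pulls does not depend on reports. Let the *record* of a round be either "no audit" or the owner and sign of its token. Given all records, her expected award is a sum over blocks of $n\,w_k(\hat p)$, where $n$ is the number of non-audit rounds in the block. This sum is nondecreasing in her own tokens and nonincreasing in the others' tokens.

Under truthful reporting the records are independent, and a token owned by $i$ in round $t$ has mean $\phi_i(\mu_t)/L$. Let $\Psi_t$ be arm $k$'s expected award given the first $t$ records, when all later records have these truthful laws. It inherits the same monotonicity.

Suppose only $k$ deviates. Conditional on the past and the current reports, the law of the audit indicator and of the token's owner is unchanged. By Lemma 1, a token owned by $k$ is weakly less likely to be positive, and any other token is weakly more likely to be positive. Hence $\Psi_t$ is a supermartingale under every deviation and a martingale under truthful reporting. No deviation is profitable.

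**Regret.** In a given block, let $a_i$ be the number of tickets awarded to arm $i$ and $n_i$ the number of her candidacies. Consider the potential $\sum_k|W_k-\ell|$, which starts at zero. A failure lowers it by 2, and other rounds leave it unchanged. The end of a block raises it by at most $\|a-(n_i)_i\|_1$. Hence
$$\#\{\text{failures}\}\le\frac12\sum_{\text{blocks}}\sum_i|a_i-n_i|.\tag{5}$$

Let $\bar p$ be the average of $\phi(\mu_t)$ over the block. Under any strategies,
$$\hat p_i=\frac1\ell\sum_t\bar S_{t,i}+M_i,$$
where $M_i$ is a sum of martingale differences with $\mathbb EM_i^2\le KL^2/(\varepsilon\ell)$. Since $\ell\ge\varepsilon T$ and $\varepsilon^{-4}=T^{1/2}$,
$$\mathbb E|M_i|\le20\gamma K^{3/2}\varepsilon.\tag{6}$$
Normalizing a positive vector at most doubles its $\ell_1$ distance from a probability vector. So for every $p$,
$$\|w(p)-\bar p\|_1\le2\|p-\bar p\|_1+2K/\ell.\tag{7}$$

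Under truthful reporting, $\hat p=\bar p+M$. The ticket draws and the candidate draws each have expected $\ell_1$ sampling error at most $\sqrt{K\ell}$, and a block contains $\varepsilon\ell$ audits in expectation. Therefore
$$\mathbb E\sum_i|a_i-n_i|\le\ell\,\mathbb E\|w(\hat p)-\bar p\|_1+2\sqrt{K\ell}+2\varepsilon\ell.\tag{8}$$
By (5)–(8), the expected number of failures is $O(\gamma K^{5/2}\varepsilon T)$.

A candidate drawn from $\phi(\mu_t)$ has expected value at least $\max_i\mu_{t,i}-\varepsilon\ln K$. Failures, audits, and the at most $(K+1)\ell$ final rounds each cost at most 2. The total is $O(\gamma K^{5/2}T^{7/8})$. ∎

*Proof of Proposition 2.* Take $\theta=e_1$, give all arms other than arm 1 the context $0$, and put $\delta=\sigma T^{-1/4}/4$. Let $R$ be the mechanism's regret.

If arm 1 always has context $\delta e_1$, she receives at least $T-R/\delta$ pulls in expectation. If her contexts are instead independent and uniform on $\{3\delta e_1,-\delta e_1\}$, truthful reporting gives her at most $T/2+R/\delta$ pulls on average.

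In the second environment, let her always report $\delta e_1$. Her rewards are then independent draws from $(g_{3\delta}+g_{-\delta})/2$. The $\chi^2$-divergence of this density from $g_\delta$ is $\cosh(4\delta^2/\sigma^2)-1$. Over $T$ draws the divergence is at most $\exp(8T\delta^4/\sigma^4)-1=e^{1/32}-1$, so the total variation distance is at most $1/8$.

The deviation thus earns at least $T-R/\delta-T/8$ pulls on average. Averaging the incentive constraint over instances gives
$$T-\frac R\delta-\frac T8\le\frac T2+\frac R\delta+\frac T8 .$$
Hence $R\ge\delta T/8=\sigma T^{3/4}/32$. ∎

*Proof of Lemma 3.* Fix $t$, a history $h$ for which Lemma 2 holds, and $i,s,\mathbf s$. Let $\Lambda(F_1,F_2)$ be the difference inside the absolute value in the statement. By (1),
$$\Lambda(F_1,F_2)=B_0+\int B_1F_1+\int B_2F_2,\qquad|B_k|\le T.\tag{9}$$

Given $z\in\mathbb R^2$, apply Lemma 2 with $\alpha_k=(z_k-m_k(s_k))\rho^{-t}$. In each round $u>t$, the means under $\theta_\alpha$ and $\theta^\circ$ differ by at most $(\|z\|_\infty+1)\rho^{u-t}$. Two Gaussians of variance $\sigma^2$ whose means differ by $c$ are within total variation distance $|c|/(\sigma\sqrt{2\pi})$.

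Couple the later rounds one at a time, and use $\sum_{u>t}\rho^{u-t}\le2\rho$. Replacing $\theta_\alpha$ by $\theta^\circ$ then changes each side of (2) by at most $T(\|z\|_\infty+1)\rho/\sigma$. Thus
$$|\Lambda(g_{z_1},g_{z_2})|\le2T(\|z\|_\infty+1)\rho/\sigma.\tag{10}$$

Wiener's (1932) theorem states that if the Fourier transform of $g\in L^1(\mathbb R)$ has no zeros, then the translates of $g$ span a dense subspace of $L^1(\mathbb R)$. This applies to $g_0$. Each density in $\mathcal F$ is therefore within $L^1$ distance $\delta/(4T)$ of a finite real combination $\sum_lc_lg_{\zeta_l}$. We may take $\sum_lc_l=1$, by starting from an approximation with half this error and adding a multiple of $g_0$.

Let $C$ bound $\sum_l|c_l|$ and $Z$ bound $|\zeta_l|$ over these finitely many combinations. Neither constant depends on $\rho$ or on the mechanism.

Let $\tilde F_1=\sum_lc_lg_{\zeta_l}$ and $\tilde F_2=\sum_mc'_mg_{\zeta'_m}$ be the approximations of $F_1$ and $F_2$. By (9), $|\Lambda(F_1,F_2)-\Lambda(\tilde F_1,\tilde F_2)|\le\delta/2$. Since both sets of coefficients sum to one, (9) and (10) give
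$$|\Lambda(\tilde F_1,\tilde F_2)|=\Big|\sum_{l,m}c_lc'_m\,\Lambda(g_{\zeta_l},g_{\zeta'_m})\Big|\le\frac{2C^2T(Z+1)\rho}{\sigma}.$$
Choose $\rho$ so that the right side is at most $\delta/2$. ∎

*Proof of Theorem 2.* We use the notation of the proof of Proposition 1, with $u_{t,j}=\mu_{t,j}-b_{t,j}$.

**Estimation.** Let arm $j$ be truthful. Her claims depend only on her own audits, whose schedule is independent of all reports and of the noise. Write $x=x_{t,j}$ and $A=A_{t,j}$. Given the schedule, the estimate $\langle\hat\theta_{t,j},x\rangle$ has squared bias at most $x^\top A^{-1}x$ and variance at most $\sigma^2x^\top A^{-1}x$. Clipping only reduces its error.

Since $x^\top A^{-1}x\le1$, this quantity is at most $2\ln(1+x^\top A^{-1}x)$, which is twice the increase in $\ln\det A$ caused by an audit. Its sum over her audits is therefore at most $2d\ln(1+T)$. Each block round is an audit of $j$ with probability $\varepsilon/K$, independently of the past. Summing over block rounds,
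$$\mathbb E\sum_tu_{t,j}^2\le D:=\frac{2K(1+\sigma^2)\,d\ln(1+T)}{\varepsilon}=O(T^{1/8}\log T).\tag{11}$$

**Incentives.** Suppose that at most one arm $k$ deviates. For each block, put
$$\beta=\frac8{\varepsilon^2\ell}\sum_{t}\sum_{j\text{ truthful}}u_{t,j}^2,\qquad E=2K\beta+2\|M\|_1+\frac{2K}\ell .$$
By (6) and (11),
$$\sum_{\text{blocks}}\ell\,\mathbb E E=O(T^{7/8})+O(D/\varepsilon^2)=O(T^{7/8}).$$

If all arms are truthful, Lemma 1 gives $|\hat p_i-\bar p_i-M_i|\le\beta$ for every $i$. Then $\|w(\hat p)-\bar p\|_1\le E$ by (7).

If $k$ deviates, Lemma 1 gives $\hat p_k\le\bar p_k+\beta+M_k$, and $\hat p_i\ge\bar p_i-\beta+M_i$ for $i\ne k$. The monotonicity of $w_k$ and (7) then give $w_k(\hat p)\le\bar p_k+E$.

The number of tickets redistributed in a block is at most $\ell$, and its law does not depend on the reports. So the gain from any deviation is $O(T^{7/8})$.

**Regret.** The total variation distance between $\phi(b_t)$ and $\phi(\mu_t)$ is at most $\|u_t\|_\infty/\varepsilon$. Couple each candidate with a draw from $\phi(\mu_t)$. By (11) and the Cauchy–Schwarz inequality, the expected number of disagreements is at most $\sqrt{TKD}/\varepsilon=o(T^{7/8})$.

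Each disagreement adds at most 2 to the regret and at most 1 to the right side of (5). The regret calculation in the proof of Proposition 1 now applies, with $\|w(\hat p)-\bar p\|_1\le E$ in (8). It gives regret $O(T^{7/8})$. ∎
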